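# OPTIMAL BOUNDS ON THE MACROSCOPIC DIELECTRIC CONSTANT FROM THE STATISTICS OF MEASUREMENT CELLS

Claude

*Autonomous unpublished manuscript*

***ABSTRACT.*** The accuracy with which measurement cells can predict the effective dielectric constant of a two-phase medium is determined. Local porosity distributions and local percolation probabilities are shown to be insufficient, even when known exactly for all cell sizes. They are replaced by cell observables that give convergent upper and lower bounds for every stationary ergodic microstructure. For isotropic short-range models, such as Boolean grain models, the best bounds implied by the complete statistics of a spherical cell of volume $V$ are calculated to order $1/V$. The constants are exact at every finite contrast, and they are attained by isotropic media. A mixing law without fit parameters is obtained whose worst-case error is asymptotically the smallest possible.

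## 1. INTRODUCTION

Dielectric measurements on water saturated rock are interpreted with mixing laws, which express the effective dielectric constant $\bar\varepsilon$ through partial information about the pore space. The classical laws and the Hashin–Shtrikman bounds [1] use the porosity alone. Local porosity theory [2] uses histograms of porosity and connectivity collected in measurement cells. Hilfer, Widjajakusuma and Biswal [3] placed the cell size at the inflection point of the fraction of percolating cells, and found good agreement with numerical solutions for four sandstones. Their rule is empirical and has no error estimate.

Rigorous information from cells of size $L$ is available in several forms. Bounds from correlation functions of fixed order [4] generally keep a finite gap, and an attempt to improve the Hashin–Shtrikman bounds with local porosities returned the classical bounds [5]. Dirichlet and Neumann cell problems give convergent bounds [6], but their boundary layers cause errors of order $1/L$. For media assumed to have short-range correlations, screened cell problems reach a bias of order $L^{-3}$ up to logarithms [7]. Periodizing a known stochastic model gives a bias of order $L^{-3}$ [8,9]. These results concern particular schemes. To our knowledge, the set of values of $\bar\varepsilon$ that the cell statistics actually permit has not been determined.

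Our aim is to find the endpoints of this set for large cells. We prove that, for the statistics of an isotropic short-range model in a ball of volume $V$, they are

$$
\varepsilon_\pm=\bar\varepsilon+\frac{q_0+q_2-\big(\sqrt{q_0}\mp\sqrt{2q_2}\big)_+^2}{9\,\bar\varepsilon\,V}+o(1/V). \tag{1}
$$

Here $x_+=\max(x,0)$, and $q_0,q_2>0$ measure the scalar and the anisotropic fluctuations of the local dielectric tensor. The formula limits every mixing law based on such cells, whatever is measured inside them.

Section 2 fixes the equations. Section 3 shows why porosity and connectivity do not suffice, and gives bounds that hold at every cell size. Section 4 derives the asymptotic bounds, and Section 5 constructs media that attain them. The results are collected in Section 6.

## 2. MICROSCOPIC EQUATIONS

A *medium* is a stationary ergodic random function $\varepsilon(\mathbf r)$ on $\mathbb R^3$. It equals $\varepsilon_{\mathbb P}$ in the pore space and $\varepsilon_{\mathbb M}$ in the matrix. These values are positive and distinct, and we also call them $\varepsilon_{\min}<\varepsilon_{\max}$.

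Ensemble averages are written $\langle\cdot\rangle$. We put $\|X\|_p=\langle|X|^p\rangle^{1/p}$, $\|X\|=\|X\|_2$ and $\operatorname{Var}X=\|X-\langle X\rangle\|^2$. Matrices carry the Euclidean product $X:Y$, and differential operators act on their columns. The open ball of radius $\ell$ is $B_\ell$, and $\zeta_\ell=\ell^{-3}\zeta(\cdot/\ell)$ denotes a rescaled kernel.

Let $\Gamma$ be the Fourier multiplier $\mathbf k\mathbf k^T/|\mathbf k|^2$, set to zero at $\mathbf k=0$. It projects stationary fields orthogonally onto gradients with zero spatial mean. By the Calderón–Zygmund inequality and transference [10], it is bounded for $\|\cdot\|_4$ with a universal constant. The fields generated by the three unit applied fields form stationary matrices $E=I+\nabla u$ and $D$, determined by [11]

$$
\Gamma E=E-I,\qquad D=\varepsilon E,\qquad \Gamma D=0,\qquad \bar\varepsilon=\tfrac13\operatorname{tr}\langle D\rangle . \tag{2}
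$$

We call the medium *isotropic* if $\langle D\rangle=\bar\varepsilon I$.

Our measurement cell is $B_L$, of volume $V=4\pi L^3/3$. A *cell quantity* is anything determined by the law of $\varepsilon$ restricted to $B_L$. Two media are *$L$-compatible* if these laws coincide. The optimal bounds for a given medium are

$$
\varepsilon_-(L)=\inf\bar\varepsilon',\qquad \varepsilon_+(L)=\sup\bar\varepsilon', \tag{3}
$$

where $\bar\varepsilon'$ runs over the effective constants of all $L$-compatible media.

In a *short-range model*, $\varepsilon(\mathbf r)$ is determined by a marked Poisson process or a Gaussian white noise (the *noise*) within unit distance of $\mathbf r$. The construction is invariant under translations, rotations and reflections. Both phases occur, and one of them fills any given bounded region with positive probability. Examples are Boolean models with bounded, isotropically distributed grains, and level cuts of white noise smoothed with a radial mollifier.

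We use two results of Gloria and Otto [7]; see also Armstrong, Kuusi and Mourrat [12]. Define the nonincreasing function

$$
\omega_p(t)=\|e^{t\Delta}(E-I)\|_p+\|e^{t\Delta}(D-\langle D\rangle)\|_p . \tag{4}
$$

**(A)** *For a medium with finite range of dependence, $\omega_4(t)\le Ct^{-3/4}$ for all $t>0$.*

For $t\ge1$ this is Corollary 1 of [7]. For $t<1$ it follows from the corrector bound in Corollary 2 there, with the Caccioppoli and Cauchy–Schwarz inequalities.

**(B)** *For a short-range model let $\Xi=(\varepsilon-\bar\varepsilon)E$. There is a centered Gaussian matrix $\Theta$ such that, for every $\zeta\in C_c^\infty$,*

$$
\Xi[\zeta]:=L^{3/2}\int\zeta(\mathbf x)\,\Xi(L\mathbf x)\,d\mathbf x\ \longrightarrow\ \|\zeta\|_{L^2}\,\Theta\qquad(L\to\infty)
$$

*in law and with second moments.*

This is Theorem 2 of [7]. The field $\Xi$ is the homogenization commutator of [13]. We denote the covariance of $\Theta$ by $\mathcal Q$. By polarization, the covariance of $\Xi[\zeta]$ and $\Xi[\zeta']$ tends to $\mathcal Q\int\zeta\zeta'$.

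## 3. CELL OBSERVABLES AND RIGOROUS BOUNDS

Local porosity theory has two inputs. One is the distribution $\mu$ of the porosity of an axis-parallel cubic cell. The other is the probability $\lambda$, given the porosity, that the pore space in the cell joins all three pairs of opposite faces. No choice of cell size makes them sufficient.

**Proposition 1.** *Let $\varepsilon_a$ and $\varepsilon_h$ be the arithmetic and harmonic means of the constituents at a porosity $0<\phi<1$. There are pairs of media with percolating pore spaces and exactly the same $\mu$ and $\lambda$ for every cell size, whose effective tensors are arbitrarily close to $\frac13(2\varepsilon_a+\varepsilon_h)I$ and $(\varepsilon_a^2\varepsilon_h)^{1/3}I$ respectively.*

*Proof.* Divide space into cubes separated by thin walls of pore space. Fill each cube with a fine laminate of porosity $\phi$, normal to one of the four body diagonals, with an independent uniform offset. Assign the diagonals periodically and shift the whole pattern uniformly at random.

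Consider an axis-parallel box inside one cube. The joint law of its pore volume and its three crossing indicators does not depend on the diagonal, because reflections in the midplanes of the box permute the diagonals transitively. A cell meets each cube in such a box, and the box data determine its porosity and connectivity. Indeed, a cell meeting walls of two orientations always percolates. A cell meeting walls of one orientation percolates exactly when each of its boxes is crossed normal to the walls. A cell meeting no wall is a single box. Hence $\mu$ and $\lambda$ do not depend on the assignment.

By reiterated homogenization [4,11], these media approximate every polycrystal made from the four laminate tensors, whose eigenvalues are $\varepsilon_a,\varepsilon_a,\varepsilon_h$. The closed set of polycrystal tensors is compact, has cubic symmetry and is stable under lamination. Let $A$ belong to it. Let $A'$ be its image in a mirror plane of the cube with unit normal $\mathbf n$, and laminate $A$ and $A'$ in equal parts.

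Layers with normal perpendicular to $\mathbf n$ and $A\mathbf n$ give $(A+A')/2$, as in Schulgasser's construction [14]. Layers with normal $\mathbf n$ preserve the determinant and lower the trace by $|A\mathbf n-(\mathbf n\cdot A\mathbf n)\mathbf n|^2/(\mathbf n\cdot A\mathbf n)$. So a minimizer of $|A|$ at fixed trace, or of the trace at fixed determinant, has all nine mirror normals as eigenvectors. It is therefore scalar. ∎

For the values $\varepsilon_{\mathbb P}=87.74$, $\varepsilon_{\mathbb M}=4.7$ and $\phi=0.32$ used in [3], the two constants are $23.1$ and $18.8$. Their ratio diverges with the contrast.

We therefore measure fields in the cells. Boundary layers are avoided by using the finite speed of waves, an idea applied to periodic cell problems by Arjmand and Runborg [15]. Let $\mathcal A=-\varepsilon_{\max}^{-1}\nabla\cdot\varepsilon\nabla$. Fix an even $\kappa\in C_c^\infty(-1,1)$ of integral one, and put

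$$
\Psi_\ell=\int\kappa(t)\cos\big(\ell t\sqrt{\mathcal A}\big)\,dt=\hat\kappa\big(\ell\sqrt{\mathcal A}\big). \tag{5}
$$

The wave speed is at most one. Thus $\Psi_\ell v$ near a point depends only on $v$ and $\varepsilon$ within distance $\ell$, and it is defined without any decay of $v$. Also $\Psi_\ell v=v$ whenever $\mathcal Av=0$.

Let $|v|_{p,\ell}$ be the volume-normalized $L^p$ norm on $B_\ell$. For $v=v_0+\nabla\cdot\mathbf v_1$ we have

$$
|\Psi_\ell v|_{4,\ell}+\ell|\nabla\Psi_\ell v|_{2,\ell}+\ell^2|\mathcal A\Psi_\ell v|_{4,\ell}\le C\big(|v_0|_{2,3\ell}+\ell^{-1}|\mathbf v_1|_{2,3\ell}\big). \tag{6}
$$

To see this, scale to $\ell=1$. The function $\hat\kappa$ decays rapidly and the form domain of $\mathcal A$ is $H^1$. Hence $\Psi_1$ and $\mathcal A\Psi_1$ map $H^{-1}$ boundedly into $H^1\subset L^4$. Apply this to $v$ times a cutoff that equals one on $B_2$ and is supported in $B_3$.

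Filtering the coordinate functions gives the stationary fields

$$
u_\ell=\Psi_\ell\mathbf r-\mathbf r,\qquad E_\ell=I+\nabla u_\ell,\qquad D_\ell=\varepsilon E_\ell,\qquad f_\ell=\nabla\cdot D_\ell . \tag{7}
$$

Fix a radial probability density $\rho\in C_c^\infty(B_1)$. Let $w$ be the Coulomb potential of a unit point charge screened by $\rho_\ell$, so that $-\Delta w=\delta-\rho_\ell$. By Newton's theorem $w$ vanishes outside $B_\ell$, and $|\nabla w|\le(4\pi|\mathbf r|^2)^{-1}$. The identity $-\Delta=\operatorname{curl}\operatorname{curl}-\nabla\operatorname{div}$ gives

$$
D_\ell=\nabla\times\sigma_\ell+\tau_\ell,\qquad \sigma_\ell=\nabla\times(w*D_\ell),\qquad \tau_\ell=\rho_\ell*D_\ell-\nabla w*f_\ell . \tag{8}
$$

All these fields depend only on the medium within distance $2\ell$. From (6), and Young's inequality with $\nabla w\in L^{4/3}$, every realization satisfies

$$
|E_\ell|_{2,\ell}\le C,\qquad |u_\ell|_{4,\ell}+|\sigma_\ell|_{4,\ell}\le C\ell . \tag{9}
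$$

We write $W_\ell=\frac13\langle\varepsilon|E_\ell|^2\rangle$ and $G=E_\ell-E$.

**Proposition 2.** *For every medium and every $L=2\ell>0$,*

$$
W_\ell-\frac{\operatorname{Var}\tau_\ell}{3\varepsilon_{\min}}\le\varepsilon_-(L)\le\bar\varepsilon\le\varepsilon_+(L)\le W_\ell . \tag{10}
$$

*Moreover, for $p=2$ and $p=4$,*

$$
\big\||G|_{2,\ell}\big\|_p+\ell\|f_\ell\|_p+\|\tau_\ell-\langle D\rangle\|_p\le\frac C{\ell^2}\int_0^{\ell^2}\omega_p(t)\,dt . \tag{11}
$$

*The gap in (10) tends to zero for every medium. For finite range of dependence, (11) is $O(\ell^{-3/2})$ and the gap is $O(1/V)$.*

*Proof.* Since $\Gamma G=G$ and $\Gamma D=0$,

$$
3(W_\ell-\bar\varepsilon)=\langle\varepsilon|G|^2\rangle=\langle G:\Gamma D_\ell\rangle,\qquad \Gamma D_\ell=\Gamma\tau_\ell . \tag{12}
$$

By Cauchy–Schwarz this quantity lies between $0$ and $\|\Gamma\tau_\ell\|^2/\varepsilon_{\min}\le\operatorname{Var}\tau_\ell/\varepsilon_{\min}$. Both $W_\ell$ and $\operatorname{Var}\tau_\ell$ are cell quantities, which proves (10).

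The filter fixes $\mathbf r+u$. Hence $G=-\nabla\Psi_\ell u$ and $f_\ell=\varepsilon_{\max}\mathcal A\Psi_\ell u$. Write $u=v_0+\nabla\cdot\mathbf v_1$ with

$$
\mathbf v_1=-\int_0^{\ell^2}e^{t\Delta}\nabla u\,dt,\qquad \nabla v_0=e^{\ell^2\Delta}\nabla u .
$$

After a constant is subtracted from $v_0$, Poincaré's inequality and (6) bound the first two terms of (11). For the third term put $X=D-\langle D\rangle$. Then

$$
\tau_\ell-\langle D\rangle=\rho_\ell*e^{\ell^2\Delta}X-\int_0^{\ell^2}(\Delta\rho_\ell)*e^{t\Delta}X\,dt+\rho_\ell*(\varepsilon G)-\nabla w*f_\ell ,
$$

and each term obeys the required bound. The last assertions follow from the mean ergodic theorem, which gives $\omega_2(t)\to0$, and from (A). ∎

## 4. LOCAL POLARIZATION THEORY

From now on we fix a short-range model. The symbol $\bar\varepsilon$ always denotes its effective constant, and primes refer to compatible media. Constants may depend on the model but not on the compatible medium. This uniformity is essential, because nothing is known about correlations beyond the cell.

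**Lemma 3.** *Let $\ell\ge1$. In any stationary ensemble, ergodic or not, that is $2\ell$-compatible with the model, every stationary matrix field $h$ satisfies*

$$
|\langle h:(\varepsilon-\bar\varepsilon)G\rangle|\le C\ell^{-2}\big(\|h\|_4+\ell\|\nabla h\|_4\big). \tag{13}
$$

*Here $G$ and all averages are taken in that ensemble.*

*Proof.* For $s\le\ell$, the bound $s\|f_s\|_4+\|\tau_s-\bar\varepsilon I\|_4\le Cs^{-3/2}$ involves only cell quantities. It therefore holds in the ensemble, and (12) gives $\|G\|\le C\ell^{-3/2}$.

Take $s=\sqrt\ell$ and treat one entry of $h$ at a time, again called $h$. Let $u,\sigma,\tau$ denote the $i$-th columns of $u_s,\sigma_s,\tau_s$. Equation (8) gives

$$
h(\varepsilon-\bar\varepsilon)\mathbf e_i=-\varepsilon\nabla(hu)+\nabla\times(h\sigma)+\varepsilon u\nabla h-\nabla h\times\sigma+h(\tau-\bar\varepsilon\mathbf e_i).
$$

All terms are square integrable, by (9) and the local embedding $W^{1,4}\subset L^\infty$. Multiply by a column of $G$ and average. Since $\nabla\cdot\varepsilon G=f_\ell$, the first term gives a component of $\langle huf_\ell\rangle$. The second gives zero. Hölder's inequality and (9) bound the total by

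$$
C\big(s\,\ell^{-5/2}\|h\|_4+s\,\ell^{-3/2}\|\nabla h\|_4+s^{-3/2}\ell^{-3/2}\|h\|_4\big).
$$

This implies (13). ∎

Apply the lemma in a compatible medium with $h=\Gamma D_\ell=\Gamma(\varepsilon G)$. We have $h=\Gamma(\tau_\ell-\bar\varepsilon I)$ and $\partial_jh=\Gamma(\mathbf e_jf_\ell)$, so $\|h\|_4+\ell\|\nabla h\|_4\le C\ell^{-3/2}$. By (12), the average in (13) equals $\|h\|^2-3\bar\varepsilon(W_\ell-\bar\varepsilon')$. Hence

$$
\bar\varepsilon'=W_\ell-\frac{\|\Gamma D_\ell\|'^{\,2}}{3\bar\varepsilon}+O(\ell^{-7/2}). \tag{14}
$$

Next we isolate the part of (14) that the cell cannot see. Let $\ell=aL$ with fixed $0<a\le\frac12$, and let $\beta\in C_c^\infty(B_{1-a})$ be a radial probability density. We define the *local polarization* $Y$ by

$$
\Xi_\ell=(\varepsilon-\bar\varepsilon)E_\ell,\qquad Y=\beta_L*\Xi_\ell . \tag{15}
$$

Its value at a point is determined by the cell centered there. Since $\Gamma D_\ell=\Gamma\Xi_\ell+\bar\varepsilon\nabla u_\ell$, the difference $S=\|\Gamma D_\ell\|^2-\|\Gamma Y\|^2$ equals

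$$
S=2\bar\varepsilon\langle\Xi_\ell:\nabla u_\ell\rangle+\bar\varepsilon^2\|\nabla u_\ell\|^2+\big\langle\Xi_\ell:(1-\hat\beta_L^{\,2})\Gamma\Xi_\ell\big\rangle . \tag{16}
$$

The kernel of $(1-\hat\beta_L^{\,2})\Gamma$ consists of second derivatives of the Coulomb potential of $\delta-\beta_L*\beta_L$. By Newton's theorem it has compact support in $B_{2(L-\ell)}$. Two balls of radius $\ell$ at such a separation fit into one cell. Thus $S$ is a cell quantity.

Subtracting (14) for the model from (14) for an $L$-compatible medium now gives

$$
\bar\varepsilon'-\bar\varepsilon=\frac{\|\Gamma Y\|^2-\|\Gamma Y\|'^{\,2}}{3\bar\varepsilon}+O(L^{-7/2}). \tag{17}
$$

This has the form of the classical second order expansion for weak contrast [4,16]. Here the contrast is arbitrary, and the small quantity is $Y$.

Decompose $Y=yI+Y_1+Y_2$, with $Y_1$ antisymmetric and $Y_2$ symmetric and traceless. Ergodicity gives $\|\Gamma(yI)\|'^{\,2}=\operatorname{Var}y$. A traceless symmetric matrix $F$, real or complex, satisfies $|F\mathbf n|^2\le\frac23|F|^2$ for real unit vectors $\mathbf n$. Using this in Fourier space, we obtain

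$$
\Big|\,\|\Gamma Y\|'-\sqrt{\operatorname{Var}y}\,\Big|\le\sqrt{2/3}\,\|Y_2\|+\|Y_1\| . \tag{18}
$$

Apart from $\|\Gamma Y\|'$, all terms are cell quantities. They can therefore be evaluated in the model.

Let $A_N$ be the effective tensor of the periodic sample obtained by repeating the noise in a cube of side $N$. Write $\operatorname{dev}$ for the traceless part.

**Lemma 4.** *(i) Statement (B) holds with $\Xi_\ell$ in place of $\Xi$, for any fixed ratio $\ell/L$.*

*(ii) The matrix $\Theta$ is symmetric, and*

$$
q_0:=\tfrac13\|\operatorname{tr}\Theta\|^2=\lim_{N\to\infty}\tfrac13N^3\operatorname{Var}(\operatorname{tr}A_N),\qquad q_2:=\|\operatorname{dev}\Theta\|^2=\lim_{N\to\infty}N^3\operatorname{Var}(\operatorname{dev}A_N). \tag{19}
$$

*(iii) Both $q_0$ and $q_2$ are positive.*

*Proof.* (i) We have $\Xi_\ell-\Xi=(\varepsilon-\bar\varepsilon)G$. Let $Z$ be its convolution with $\zeta_L$, and let $h$ be the convolution of $Z$ with the reflected kernel. By (11), $\|h\|_4+\ell\|\nabla h\|_4=O(L^{-3/2})$. Then (13) gives $\|Z\|^2=O(L^{-7/2})=o(L^{-3})$.

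(ii) Take $N=12\ell$ with $\ell\ge1$. The periodized ensemble is stationary and $2\ell$-compatible with the model. The average of $\Xi_\ell$ over a period equals $A_N-\bar\varepsilon I+Z$, where $Z$ is now the period average of $(\varepsilon-\bar\varepsilon)G$. Applying (12) to each periodic sample gives $\|Z\|_4\le C\|\tau_\ell-\bar\varepsilon I\|_4\le C\ell^{-3/2}$. Then (13) with $h=Z$ gives $\|Z\|^2=o(N^{-3})$.

The field $X=\rho_\ell*\Xi_\ell$ has the same period average as $\Xi_\ell$, and depends on the noise within distance $3\ell$. On the period cube its covariance function is therefore that of the model. So $N^3$ times the covariance of its period average is

$$
\int_{[-6,6]^3}\ell^3\operatorname{Cov}\big(X(\ell\mathbf x),X(0)\big)\,d\mathbf x .
$$

By (i) and dominated convergence this tends to $\mathcal Q\int\rho*\rho=\mathcal Q$. Hence $N^3\operatorname{Cov}A_N\to\mathcal Q$. Since $A_N$ is symmetric, so is $\Theta$.

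(iii) We bound the variance through single-region perturbations, as Wehr did for networks [17]. Let $\varepsilon_0$ be the phase that can fill any bounded region; note that $\varepsilon_0\ne\bar\varepsilon$. Fix a prolate spheroid $\mathbb E$ with depolarization tensor $\Lambda$. The event $\mathcal E_R$ that this phase fills $R\mathbb E$ depends only on the noise in the unit neighbourhood $\mathbb E_R$ of $R\mathbb E$.

Resample that noise conditionally on $\mathcal E_R$, and mark the new sample with a tilde. If $E^N$ and $\tilde E^N$ are the exact periodic fields, then

$$
P_{R,N}:=N^3\big(\langle A_N\mid\mathcal E_R\rangle-\langle A_N\rangle\big)=\Big\langle\int_{\mathbb E_R}(E^N)^T(\tilde\varepsilon-\varepsilon)\tilde E^N\Big\rangle .
$$

The energy estimate bounds $\int|\tilde E^N-E^N|^2$ over a period by $C\int_{\mathbb E_R}|E^N|^2$. On $B_{3\ell}$, both $E^N$ and $E$ differ from the same $E_\ell$ by $O(N^{-3/2})$ in root mean square. In particular $R^{-3}\int_{\mathbb E_R}|E^N|^2$ is uniformly integrable as $R\to\infty$ and $N/R\to\infty$.

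Take this limit with lengths rescaled by $R$, passing to almost surely convergent subsequences. Then $\varepsilon$ G-converges to $\bar\varepsilon$ and $E^N\rightharpoonup I$. By locality of G-convergence [11], $\tilde\varepsilon$ converges to $\varepsilon_0$ inside $\mathbb E$ and to $\bar\varepsilon$ outside. Every weak limit of $\tilde E^N$ is $I$ plus a square integrable gradient. It is therefore the classical field of a dielectric spheroid. The div–curl lemma, applied to $(E^N)^T\tilde\varepsilon\tilde E^N$ and $(\varepsilon E^N)^T\tilde E^N$, gives

$$
R^{-3}P_{R,N}\to P=|\mathbb E|\,(\varepsilon_0-\bar\varepsilon)\Big(I+\frac{\varepsilon_0-\bar\varepsilon}{\bar\varepsilon}\Lambda\Big)^{-1}.
$$

This matrix is definite and not scalar. For $F=I$ or $F=\operatorname{dev}P$, we can thus fix $R$ so that $|F:P_{R,N}|\ge1$ for all large $N$. A period contains at least $cN^3$ independent translates of $\mathcal E_R$. Bessel's inequality gives $\operatorname{Var}(F:A_N)\ge cN^{-3}\operatorname{Prob}(\mathcal E_R)$, and (ii) completes the proof. ∎

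Put $J=\int\beta^2$. As $L\to\infty$ in the model, Lemma 4 gives

$$
L^3\operatorname{Var}y\to\tfrac13Jq_0,\quad L^3\|Y_1\|^2\to0,\quad L^3\|Y_2\|^2\to Jq_2,\quad L^3\|\Gamma Y\|^2\to\tfrac13J(q_0+q_2). \tag{20}
$$

For the last limit, note that the correlation function of $L^{3/2}Y(L\,\cdot)$ tends pointwise to $\mathcal Q\,\beta*\beta$. Its spectral measure therefore converges weakly to $\mathcal Q\,\hat\beta^2\,d\mathbf k/(2\pi)^3$. The limit has no mass at $\mathbf k=0$, and the angular average of $\Gamma$ is $I/3$.

## 5. EXTREMAL MICROSTRUCTURES

To saturate (18), the field $Y$ must be almost constant over distances much larger than $L$, while every cell keeps exactly the law of the model. We achieve this by correlating only those parts of the noise that never influence the same cell.

**Lemma 5.** *Let $-1\le\alpha\le1$ and $0<\theta<1$. There are $\beta$ and $a$ with $J\le3/(4\pi)+\theta$ such that, for all large $L$, some isotropic $L$-compatible medium has*

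$$
V\|\Gamma Y\|'^{\,2}=\tfrac13\big(\sqrt{q_0}+\alpha\sqrt{2q_2}\big)^2+O(\sqrt\theta).
$$

*Proof.* **The target field.** Let $\xi$ be a scalar Gaussian field. Let $H_2$ be an independent Gaussian field of symmetric, traceless, divergence-free matrices. Take both stationary, centered and statistically isotropic, with $\|\xi\|=\|H_2\|=1$ and with smooth spectral densities compactly supported away from zero. Put $H_0=\sqrt{3/2}\,\big(\Gamma(\xi I)-\xi I/3\big)$ and

$$
H=\sqrt{q_0/3}\;\xi I+\sqrt{q_2}\,\big(\alpha H_0+\sqrt{1-\alpha^2}\,H_2\big). \tag{21}
$$

We have $\|H_0\|=1$. A rotation invariant covariance on symmetric matrices is determined by its scalar and traceless variances, so $H(0)$ has covariance $\mathcal Q$. Also $\Gamma H_0=\sqrt{2/3}\,\Gamma(\xi I)$ and $\Gamma H_2=0$. Hence $\|\Gamma H\|^2=\frac13(\sqrt{q_0}+\alpha\sqrt{2q_2})^2$.

**Blocks.** Choose $\beta\in C_c^\infty(B_1)$ with $J\le3/(4\pi)+\theta$. Tile space with cubic blocks of side $bL$, centered at $bLz$ for $z\in\mathbb Z^3$. Let $\eta$ be smooth, with cubic symmetry, compact support in the open unit cube centered at zero, and $\int\eta^2=1$. Take $b$ small and $\eta$ close in $L^2$ to the indicator of that cube. Then, for all $\mathbf x$:

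- the function $\zeta^{\mathbf x}(\mathbf y)=\beta(\mathbf x-\mathbf y)-\sum_z\beta(\mathbf x-bz)\,\eta(\mathbf y/b-z)$ has $L^2$ norm at most $\theta$;
- the sum $\sum_zb^3\beta(\mathbf x-bz)$ is within $\theta$ of one;
- the number $m_0=(\int\eta)^2/|B_{1+2b}|$ is within $\theta$ of $3/(4\pi)$.

With $b$ small enough, we can next choose $a$ so that $\beta(\mathbf x-\cdot)$ and $\zeta^{\mathbf x}$ are supported in $\mathbf x+B_{1-a}$. Decrease $a$ until, for large $L$, the variable

$$
X_z=b^{-3}\,\Xi_\ell[\eta(\cdot/b-z)]
$$

depends only on the noise in block $z$. By Lemma 4 it converges to $b^{-3/2}\Theta$ in law and with second moments. For large $L$, two blocks can influence the same cell only if $b|z-z'|\le2+2b$. We call such lags *short*.

**A Gaussian field with independent values at short lags.** Put $R=1+2b$. Let $k_n^2$ and $\varphi_n$ be the Neumann eigenvalues and normalized eigenfunctions of $-\Delta$ in $B_R$. Let $\nu$ be the measure that spreads the mass $\varphi_n(0)^2$ uniformly over the sphere $|\mathbf k|=k_n$, for each $n$. Then

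$$
\nu(\{0\})=\frac1{|B_R|},\qquad \int\hat\zeta\,d\nu=\zeta(0)\quad\text{for }\zeta\in C_c^\infty(B_{2R}). \tag{22}
$$

It suffices to check the second identity for radial $\zeta$. Then $\hat\zeta$ is a smooth superposition of the functions $\cos(t|\mathbf k|)$ with $|t|<2R$. The two sides are the kernels of $\hat\zeta(\sqrt{-\Delta})$ at $(0,0)$, in the ball and in free space respectively. They agree because a wave leaving the center needs time $2R$ to return from the boundary. Quadratures of this kind are known from Turán's extremal problem for the ball [18].

Define $c(z)=\int|\hat\eta_b|^2e^{ib\mathbf k\cdot z}\,d\nu(\mathbf k)$. For short $z$, the function $(\eta_b*\eta_b)(\cdot+bz)$ is supported in $B_{2R}$. So (22) gives $c(z)=b^{-3}\delta_{z0}$ at short lags. The atom at zero contributes $m_0$, and hence $c-m_0$ is positive definite on $\mathbb Z^3$.

Let $m=(1-\theta)m_0$, and let $C_H$ be the covariance function of $H$. For small $\gamma>0$ put

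$$
\tilde C(z)=(1-\theta)\big(c(z)-m_0\big)e^{-\gamma|z|^2}\mathcal Q+K(z).
$$

The correction $K$ is supported on the finitely many short lags, and is defined there by

$$
m\,C_H(\gamma bz)+\tilde C(z)=b^{-3}\delta_{z0}\,\mathcal Q . \tag{23}
$$

As $\gamma\to0$, the Fourier transform of $K$ tends uniformly to $\theta b^{-3}\mathcal Q$. This limit is positive definite on symmetric matrices by Lemma 4. For small $\gamma$, therefore, $\tilde C$ is the covariance of a centered Gaussian lattice field $\tilde Z$. Take it independent of $H$, and set

$$
Z_z=\sqrt m\,H(\gamma bz)+\tilde Z_z .
$$

By (23) and Gaussianity, the $Z_z$ belonging to any one cell are jointly independent, each with the law of $b^{-3/2}\Theta$.

**The medium.** Convergence in law and of second moments provides couplings of the noise in block $0$ with $Z_0$ for which $\|X_0-Z_0\|\to0$ as $L\to\infty$. Average these couplings over the cubic group. Given the Gaussian fields, draw the noise in each block independently from its conditional law given $Z_z$. Generate $\varepsilon$ from this noise by the rule of the model.

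The blocks influencing any cell are independent and have the original law. Thus every cell has exactly the law of the model. The Gaussian covariances decay, so the construction is mixing under lattice shifts. A uniform random shift makes it stationary and ergodic. Its cubic symmetry makes it isotropic.

**Evaluation.** Before the shift,

$$
L^{3/2}Y(L\mathbf x)=\sum_zb^3\beta(\mathbf x-bz)X_z+\Xi_\ell[\zeta^{\mathbf x}] .
$$

The last term depends on one cell, so its norm can be evaluated in the model. It is $O(\theta)$ for large $L$ by Lemma 4. This holds uniformly in $\mathbf x$, because the $\zeta^{\mathbf x}$ form a compact family in $C^2$ up to translation, and the proof of (11) bounds $\|\Xi_\ell[\zeta]\|$ by $C\|\zeta\|_{C^2}$.

Replace $X_z$ by $Z_z$. For $\gamma$ small and then $L$ large we obtain, in root mean square,

$$
L^{3/2}Y(L\mathbf x)=\sqrt m\,H(\gamma\mathbf x)+\tilde Y(\mathbf x)+O(\theta),\qquad \tilde Y(\mathbf x)=\sum_zb^3\beta(\mathbf x-bz)\tilde Z_z .
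$$

After the shift all terms are stationary, and the first two on the right are orthogonal. The mean square of the left side is a cell quantity and tends to $J(q_0+q_2)$. That of the first term is $m(q_0+q_2)$. Both $J$ and $m$ equal $3/(4\pi)+O(\theta)$, which forces $\|\tilde Y\|^2=O(\theta)$. Since $\Gamma$ is a contraction and commutes with dilations, $V\|\Gamma Y\|'^{\,2}=\|\Gamma H\|^2+O(\sqrt\theta)$. ∎

## 6. RESULTS

**Theorem.** *For every short-range model, at every finite contrast, the optimal bounds (3) satisfy*

$$
\lim_{L\to\infty}9\bar\varepsilon V\big(\varepsilon_\pm(L)-\bar\varepsilon\big)=q_0+q_2-\big(\sqrt{q_0}\mp\sqrt{2q_2}\big)_+^2 ,
$$

*where $q_0,q_2>0$ are given by (19). The limits are the same if only isotropic media are admitted in (3).*

*Proof.* Equations (17), (18) and (20) confine all compatible media to the stated interval, with both endpoints multiplied by $4\pi J/3$. This factor tends to one as $a\to0$ and $\beta$ approaches the uniform density on $B_1$.

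For the converse, insert the media of Lemma 5 into (17) and let $\theta\to0$. The choice $\alpha=1$ gives the lower endpoint. The choice $\alpha=-\min\{1,\sqrt{q_0/(2q_2)}\}$ gives the upper one. ∎

Table I lists the two regimes.

TABLE I: Limits of the optimal bounds, in units of $1/(9\bar\varepsilon V)$.

| Regime | $\varepsilon_--\bar\varepsilon$ | $\varepsilon_+-\bar\varepsilon$ | Width $\Omega$ |
|---|---|---|---|
| $q_0\ge2q_2$ | $-q_2-2\sqrt{2q_0q_2}$ | $-q_2+2\sqrt{2q_0q_2}$ | $4\sqrt{2q_0q_2}$ |
| $q_0\le2q_2$ | $-q_2-2\sqrt{2q_0q_2}$ | $q_0+q_2$ | $(\sqrt{q_0}+\sqrt{2q_2})^2$ |

A mixing law based on cells contained in $B_L$ assigns the same value to all $L$-compatible media. On some isotropic one it must therefore err by at least $(\Omega+o(1))/(18\bar\varepsilon V)$. In particular, the order $1/V$ of the gap in (10) cannot be improved. Inscribed and circumscribed balls show that $1/V$ is also the optimal order for cubic cells.

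This limit is reached by the mixing law

$$
\varepsilon_{\rm cell}=W_\ell-\frac1{3W_\ell}\left[S+\frac12\sum_\pm\Big(\sqrt{\operatorname{Var}y}\pm\sqrt{2/3}\,\|Y_2\|\Big)_+^2\right], \tag{24}
$$

where (15) and (16) are evaluated with $W_\ell$ in place of $\bar\varepsilon$. It contains only cell quantities. The substitution changes $Y$ by $O(L^{-3})$, and hence changes the bracket by $O(L^{-9/2})$. By (14), (18) and (20), the worst-case error of (24) is

$$
\Big(\frac{4\pi J}3+o(1)\Big)\frac{\Omega}{18\bar\varepsilon V},
$$

and the prefactor can be made arbitrarily close to one.

The choice of length scale raised in [3] now has a quantitative answer. For any medium one may increase $L$ until the gap in (10) falls below the desired tolerance, and this always happens at a finite $L$. For a short-range model, the smallest cell volume that guarantees a relative error $\epsilon$ is asymptotic to $\Omega/(18\bar\varepsilon^2\epsilon)$ as $\epsilon\to0$.

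These results concern real dielectric constants and exactly known cell statistics, so sampling errors from a finite image are not included. The extremal media are correlated beyond the cell, and prior knowledge that excludes such correlations may allow better predictions. The theorem is asymptotic, and (24) has not been tested on rock images. The bounds (10) hold at every cell size.

## References

[1] Z. Hashin and S. Shtrikman, *J. Appl. Phys.*, vol. 33, p. 3125, 1962.

[2] R. Hilfer, "Geometric and dielectric characterization of porous media," *Phys. Rev. B*, vol. 44, p. 60, 1991.

[3] R. Hilfer, J. Widjajakusuma, and B. Biswal, "Macroscopic dielectric constant for microstructures of sedimentary rocks," *Granular Matter*, 1999; arXiv:cond-mat/9910488.

[4] G. W. Milton, *The Theory of Composites*. Cambridge University Press, 2002.

[5] S. Brisard, "Towards improved Hashin–Shtrikman bounds on the effective moduli of random composites," *Mechanics & Industry*, vol. 18, art. 214, 2017.

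[6] C. Huet, "Application of variational concepts to size effects in elastic heterogeneous bodies," *J. Mech. Phys. Solids*, vol. 38, p. 813, 1990.

[7] A. Gloria and F. Otto, "The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations," arXiv:1510.08290.

[8] A. Gloria, S. Neukamm, and F. Otto, *Invent. Math.*, vol. 199, p. 455, 2015.

[9] N. Clozeau, M. Josien, F. Otto, and Q. Xu, "Bias in the representative volume element method: periodize the ensemble instead of its realizations," arXiv:2205.14214.

[10] A. P. Calderón, "Ergodic theory and translation-invariant operators," *Proc. Natl. Acad. Sci. USA*, vol. 59, p. 349, 1968.

[11] V. Jikov, S. Kozlov, and O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*. Springer, 1994.

[12] S. Armstrong, T. Kuusi, and J.-C. Mourrat, "The additive structure of elliptic homogenization," *Invent. Math.*, vol. 208, p. 999, 2017.

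[13] M. Duerinckx, A. Gloria, and F. Otto, "The structure of fluctuations in stochastic homogenization," *Commun. Math. Phys.*, vol. 377, p. 259, 2020.

[14] K. Schulgasser, "Bounds on the conductivity of statistically isotropic polycrystals," *J. Phys. C*, vol. 10, p. 407, 1977.

[15] D. Arjmand and O. Runborg, "A time dependent approach for removing the cell boundary error in elliptic homogenization problems," *J. Comput. Phys.*, vol. 314, p. 206, 2016.

[16] L. Tartar, *Proc. Roy. Soc. Edinburgh A*, vol. 115, p. 193, 1990.

[17] J. Wehr, "A lower bound on the variance of conductance in random resistor networks," *J. Stat. Phys.*, vol. 86, p. 1359, 1997.

[18] D. V. Gorbachev, *Math. Notes*, vol. 69, p. 313, 2001; see also M. Kolountzakis and Sz. Révész, *Proc. Amer. Math. Soc.*, vol. 131, p. 3423, 2003.
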